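\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbF}{\mathbb F}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Steenrod closed parameter ideals via duality]{Steenrod closed parameter ideals for $A_4$ and $\SO(3)$ via Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to R\"uping, Stephan and Yal\c{c}\i n, of the Steenrod closed parameter ideals in $H^*(BA_4;\bbF_2)$ and $H^*(B\SO(3);\bbF_2)$. Division by the top Dickson invariant arranges these ideals in chains, and a Wu class argument shows that the chains do not branch.
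\end{abstract}
\maketitle

\section{Introduction}

Suppose that a finite group acts freely on a finite complex $X$ with the cohomology of a product of spheres. The classifying map of the action sends an ideal of the group cohomology to zero, and this ideal is closed under Steenrod operations. Oliver \cite{Oliver} used this to rule out free actions of the alternating group $A_4$ on $S^n\times S^n$. The ring in question is
\[
H=H^*(BA_4;\bbF_2)\cong\bbF_2[u,v,w]/\langle u^3+v^2+vw+w^2\rangle,\qquad |u|=2,\quad |v|=|w|=3.
\]

R\"uping, Stephan and Yal\c{c}\i n \cite{RSY} treated spheres of different dimensions. They showed that the kernel of $H\to H^*(X/A_4;\bbF_2)$ is then a \emph{parameter ideal}: it has finite codimension and is generated by two homogeneous elements of positive degree, its \emph{parameters}. Their restrictions on the dimensions of the two spheres come from the following classification. We write $q(l)$ for the largest power of $2$ dividing $l$, and we put $x_1=u$ and $x_{n+1}=ux_n^2+\Sq^1(x_n)^2$.

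\begin{theorem}[{\cite[Theorem~1.2]{RSY}}]\label{thm:main}
An ideal of $H$ is a Steenrod closed parameter ideal if and only if it belongs to one of three families:
\begin{enumerate}
\item \emph{(fibered)} $\langle v^k,u^l\rangle$, where $l\ge1$ and $1\le k\le q(l)$;
\item \emph{(twisted)} $\langle x_n,\Sq^1(x_n)\rangle$, where $n\ge2$;
\item \emph{(mixed)} $\langle v^ix_n^{2^m},x_{n+1}^{2^{m-1}}\rangle$, where $m,n\ge1$, $0\le i<2^{m-1}$ and $(n,i)\ne(1,0)$.
\end{enumerate}
The families are pairwise disjoint, and each of these ideals is determined by the unordered pair of degrees of its parameters.
\end{theorem}

To our knowledge, the proof in \cite{RSY} is the only one so far. It finds the twisted ideals by a descent with Kameko maps. It then obtains the others by an induction in which an ideal with parameters $X,Y$ gives rise to $\langle X^2,Y^2\rangle$ and to as many as three ideals of the form $\langle vX'^2,Y'^2\rangle$. The candidates are tested separately for each family, using explicit formulas for the Steenrod squares of the parameters.

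We replace an ideal $I$ by the linear form $\theta$ that gives Poincar\'e duality on $H/I$. Then the colon ideal $I:v$ corresponds to $v\theta$, and $v\theta$ determines $\theta$ up to a choice between two forms. Comparing one Wu class shows that at most one of the two is compatible with the Steenrod operations (Lemma~\ref{lem:unique}). So the ideals lie on unbranched chains. We write these chains down in Section~\ref{sec:chains}, and two short calculations in Section~\ref{sec:lifts} show that they cannot be prolonged. The twisted and mixed ideals need no separate treatment. With $H$ regarded as a subring of $R=\bbF_2[a,b]$, all of them are of the form $K_M:v^r$, where
\[
K_M=H\cap(Ra^M+Rb^M),\qquad M=1,2,4,8,\dots.
\]

The argument gives somewhat more than Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:PD}
The Steenrod closed proper homogeneous ideals $I\subset H$ for which $H/I$ is a Poincar\'e duality algebra are the ideals of Theorem~\ref{thm:main} and the ideals $K_M$.
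\end{theorem}

In Section~\ref{sec:classification} we deduce the classification for $\SO(3)$ from \cite{RSY}, as well as the theorem of R\"uping and Stephan \cite{RS} on $C_3$-invariant parameter ideals of $R$.

Several ingredients come from earlier work. Meyer and Smith \cite{MSbook} study Steenrod closed ideals through Macaulay's dual forms and through colon ideals of Frobenius powers, and they determined the closed ideals of the form $\langle v^k,u^l\rangle$ in \cite{MS}. Wu classes of abstract Poincar\'e duality algebras go back to Adams \cite{Adams}. Reduction modulo $v$ and a closed formula for $x_n$ both occur in \cite{RSY}, and our Lemma~\ref{lem:endfibered} corresponds to one case of a calculation in \cite[Section~5]{RSY}. What is new here is the arrangement in chains and the proof that they do not branch. We assume none of the results of \cite{RSY,RS,MS}. The proof uses only the presentation of $H$ and duality for complete intersections.

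\subsection*{Convention} The letters $M$ and $q$ denote powers of $2$, possibly equal to $1$. Angle brackets denote ideals of $H$, and \emph{closed} means closed under the Steenrod operations.

\section{Recollection of invariant theory and duality}

Let a generator $\varphi$ of $C_3$ act on $R=\bbF_2[a,b]$ by $a\mapsto b\mapsto a+b$. By \cite[Chapter~III, Theorem~1.3]{AM}, we have $H=R^{C_3}$, with the presentation given above, where
\[
u=a^2+ab+b^2,\qquad v=ab(a+b),\qquad w=a^3+a^2b+b^3.
\]
The total square $\Sq$ is the ring endomorphism of $R$ that sends each $z$ of degree one to $z+z^2$. In particular,
\[
\Sq(u)=u+u^2+v,\qquad \Sq(v)=v(1+u+v).
\]
The map $\Tr=1+\varphi+\varphi^2$ is an $H$-linear projection of $R$ onto $H$ that commutes with $\Sq$.

For $f\in H$ put $\bar f=f(t,0)\in\bbF_2[t]$. Then $\bar u=t^2$, $\bar v=0$ and $\bar w=t^3$, so this map induces an isomorphism
\[
H/\langle v\rangle=\bbF_2[u,w]/(u^3+w^2)\cong\bbF_2[t^2,t^3].
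\]
It commutes with $\Sq$, where $\Sq(t)=t+t^2$. Since $v$ is therefore a prime element, we have
\begin{equation}\label{eq:colon}
\langle vF,G\rangle:v=\langle F,G\rangle\qquad\text{whenever }v\nmid G.
\end{equation}

\begin{definition}
A \emph{form of degree $d$} is a linear map $\theta\colon H\to\bbF_2$ that vanishes on $H^i$ for all $i\neq d$. For $f\in H$ we put $(f\theta)(g)=\theta(fg)$, and we let $\Ann\theta=\{f\in H\mid f\theta=0\}$. The form $\theta$ is \emph{closed} if the homogeneous ideal $\Ann\theta$ is closed.
\end{definition}

Let $\theta$ be a nonzero form of degree $d$. Then $(f,g)\mapsto\theta(fg)$ is a perfect pairing on $H/\Ann\theta$, whose top degree is $d$. Every Poincar\'e duality quotient of $H$ arises in this way. Since the ground field is $\bbF_2$, the form is determined by $H^d\cap\Ann\theta$, which is its kernel on $H^d$. Note also that $\Ann(v\theta)=\Ann\theta:v$.

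\begin{lemma}\label{lem:duality}
A parameter ideal $\langle X,Y\rangle$ is the annihilator of a nonzero form of degree $|X|+|Y|-2$.
\end{lemma}
\begin{proof}
The finite algebra $H/\langle X,Y\rangle$ has three generators, of degrees $2,3,3$, and three relations, of degrees $6,|X|,|Y|$. So it is a graded complete intersection. The socle of such an algebra is one-dimensional, and its degree is the sum of the degrees of the relations minus the sum of the degrees of the generators; see \cite[Proposition~3.1.20 and Section~3.6]{BH}. Take the form that detects the socle.
\end{proof}

\begin{lemma}\label{lem:wu}
Let $\theta$ be a closed form. Then $v\theta$ is closed. Moreover, for every $j$ there is a \emph{Wu class} $\nu\in H^j$, meaning that
\[
\theta(\Sq^jf)=\theta(\nu f)\qquad\text{for all }f\in H.
\]
\end{lemma}
\begin{proof}
Let $I=\Ann\theta$. If $vf\in I$, then $(1+u+v)\,v\Sq(f)\in I$. As $1+u+v$ is a unit modulo $I$, we get $v\Sq(f)\in I$. This proves the first claim. The map $\theta\circ\Sq^j$ vanishes on $I$, so it is represented by a class $\nu$ under the perfect pairing on $H/I$.
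\end{proof}

For $e\ge0$, let $\rho_e(f)$ be the coefficient of $t^e$ in $\bar f$. Then $\rho_1=0$, and for $e\ne1$ the form $\rho_e$ is the only nonzero form of degree $e$ that is annihilated by $v$.

\begin{lemma}\label{lem:bottom}
We have $\Ann\rho_{2l+1}=\langle v,u^l\rangle$ for $l\ge1$. If $e\ge4$ is even, then $\rho_e$ is not closed.
\end{lemma}
\begin{proof}
For $e\ge 2$, an element $f$ with $\bar f=t^i$ annihilates $\rho_e$ if and only if $i=e-1$ or $i>e$. For $e=2l+1$, these powers of $t$ span the ideal generated by $\bar u^l$ in $\bbF_2[t^2,t^3]$. For even $e\ge4$, the annihilator contains an element reducing to $t^{e-1}$, but none reducing to $\Sq^1(t^{e-1})=t^e$.
\end{proof}

\section{Construction of the chains}\label{sec:chains}

Let $l\ge1$ and $q=q(l)$. Since $l/q$ is odd,
\begin{equation}\label{eq:squl}
\Sq(u^l)=\bigl((u+u^2)^q+v^q\bigr)^{l/q}\equiv(1+u)^lu^l+v^q(u+u^2)^{l-q}\pmod{v^{2q}}.
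\end{equation}
Hence the parameter ideal $\langle v^q,u^l\rangle$ is closed. Let $\sigma_l$ be the form with this annihilator. By \eqref{eq:colon},
\begin{equation}\label{eq:fibered}
\Ann(v^r\sigma_l)=\langle v^{q-r},u^l\rangle\quad\text{for }0\le r<q,\qquad\text{and}\qquad v^{q-1}\sigma_l=\rho_{2l+1}.
\end{equation}

When $l$ is a power of $2$, this chain can be prolonged. For $f\in R$, let $\tau_M(f)$ be the coefficient of $(ab)^{M-1}$ in $f$.

\begin{lemma}\label{lem:tau}
We have $\tau_M\circ\Tr=\tau_M$. The restriction of $\tau_M$ to $H$ is a nonzero closed form with annihilator $K_M$, and $K_M$ is not a parameter ideal.
\end{lemma}
\begin{proof}
The annihilator of $\tau_M$ in $R$ is $Ra^M+Rb^M$. This ideal is generated by the $M$-th powers of all elements of degree one, so it is closed and $\GL_2(2)$-invariant. Hence $\tau_M$ is invariant too, and $\tau_M\circ\Tr=\tau_M$. For $f\in H$ and $g\in R$ we get $\tau_M(fg)=\tau_M(f\Tr g)$, so the annihilator of $\tau_M|_H$ is $K_M$.

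None of $a^M$, $b^M$, $(a+b)^M$ is $C_3$-invariant, so $K_M$ is zero in degrees at most $M$. If $K_M$ had parameters $X,Y$, then Lemma~\ref{lem:duality} would give $2M-2=|X|+|Y|-2\ge2M$.
\end{proof}

We regard $\tau_M$ as a form on $H$ from now on. Note that $\tau_1=\rho_0$ and $\tau_2=\rho_2$. Put $x_0=1$ and $y_n=\Sq^1(x_n)$. Then for $n\ge0$ we have
\[
x_{n+1}=ux_n^2+y_n^2,\qquad y_{n+1}=vx_n^2.
\]
By induction, $|x_n|=2^{n+1}-2$ and $v\nmid x_n$.

\begin{lemma}\label{lem:twisted}
If $M=2^{n+1}$ with $n\ge1$, then $\Ann(v\tau_M)=\langle x_n,y_n\rangle$.
\end{lemma}
\begin{proof}
We claim that, for all $n\ge0$ and $M=2^{n+1}$,
\[
vx_n=a^Mb+ab^M,\qquad vy_n=a^Mb^2+a^2b^M.
\]
The second formula follows from the first by applying $\Sq^1$. The first is clear for $n=0$, and the inductive step is
\[
v^2x_{n+1}=a^{2M}b^2(u+b^2)+a^2b^{2M}(u+a^2)=v(a^{2M}b+ab^{2M}).
\]

Now let $n\ge1$. The formulas give $ax_n+y_n=a^{M-1}$ and $bx_n+y_n=b^{M-1}$. So $Rx_n+Ry_n$ has finite codimension in $R$, and applying $\Tr$ shows that $\langle x_n,y_n\rangle$ is a parameter ideal. By Lemma~\ref{lem:duality}, it is the annihilator of a form of degree $2M-5$. The formulas also show that it annihilates $v\tau_M$. This form has degree $2M-5$ as well, and it is nonzero because $v\notin K_M$. So the two forms have the same kernel and are equal.
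\end{proof}

For $n\ge0$ and $0\le i\le q$, define
\[
I(n,q,i)=\langle v^ix_n^{2q},\,x_{n+1}^q\rangle.
\]

\begin{proposition}\label{pro:chain}
Let $l$ be a power of $2$. The annihilators of the forms $v^r\tau_{4l}$ with $1\le r\le2l-1$ are exactly the ideals $I(n,q,i)$ with $2^nq=l$ and $1\le i\le q$. In particular, these are closed parameter ideals. Moreover, $v^{2l-1}\tau_{4l}=\rho_{2l+1}$.
\end{proposition}
\begin{proof}
Let $l=2^p$. By Lemma~\ref{lem:twisted}, we have $\Ann(v\tau_{4l})=\langle y_{p+1},x_{p+1}\rangle=I(p,1,1)$. By \eqref{eq:colon}, we have $I(n,q,i):v=I(n,q,i-1)$ for $i\ge1$. The recursion gives
\begin{equation}\label{eq:turn}
I(n,q,0)=\langle y_n^{2q},x_n^{2q}\rangle=I(n-1,2q,2q)\qquad\text{for }n\ge1.
\end{equation}
So repeated division by $v$ runs through the stated ideals, of which there are $1+2+\dots+l=2l-1$. The last one is $I(0,l,1)=\langle v,u^l\rangle=\Ann\rho_{2l+1}$. All of them are closed by Lemmas~\ref{lem:wu} and~\ref{lem:tau}.
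\end{proof}

For example, the chain for $l=4$ is
\[
K_{16}\subset\langle y_3,x_3\rangle\subset\langle v^2u^4,x_2^2\rangle\subset\langle vu^4,x_2^2\rangle\subset\langle v^4,u^4\rangle\subset\dots\subset\langle v,u^4\rangle.
\]

\section{Observations on lifts}\label{sec:lifts}

A \emph{lift} of a nonzero form $\eta$ is a form $\theta$ with $v\theta=\eta$. Two different lifts of degree $d$ differ by $\rho_d$. The following lemma is the main step of the proof.

\begin{lemma}\label{lem:unique}
Let $\eta$ be a form with $v^{k-1}\eta=\rho_{2l+1}$, where $1\le k<2l$. Then $\eta$ has at most one closed lift.
\end{lemma}
\begin{proof}
Suppose that $\theta$ and $\theta'$ are different closed lifts. They have degree $d=3k+2l+1$, and $\theta+\theta'=\rho_d$. Let $j=q(k)$, and choose Wu classes $\nu,\nu'\in H^j$ for $\theta,\theta'$.

We first show that $\nu=\nu'$. The two lifts agree on the closed ideal $\langle v\rangle$, so for all $f\in H$,
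\[
\eta(\nu f)=\theta(\Sq^j(vf))=\theta'(\Sq^j(vf))=\eta(\nu'f).
\]
Thus $\nu+\nu'$ annihilates $\eta$. If it is nonzero, write it as $v^ig$ with $v\nmid g$. From $3i\le j\le k$ we get $i\le k-1$, so $g$ annihilates $v^{k-1}\eta=\rho_{2l+1}$. Hence $g\in\langle v,u^l\rangle$, which is impossible because $|g|\le j<2l$ and $v\nmid g$.

Write $\bar\nu=\varepsilon t^j$ with $\varepsilon\in\bbF_2$. We compute $\varepsilon$ in two ways. Adding the Wu formulas for $\theta$ and $\theta'$ gives $\rho_d(\Sq^jf)=\rho_d(\nu f)$. For $\bar f=t^{d-j}$ this reads
\[
\varepsilon=\binom{d-j}{j}.
\]
Next, choose a homogeneous $g$ with $\bar g=t^{2l+1-j}$; this is possible as $2l+1-j\ge2$. Since $v^k\theta=\rho_{2l+1}$, the Wu formula for $\theta$ applied to $v^kg$ gives
\[
\varepsilon=\theta(\nu v^kg)=\theta(\Sq(v^kg))=\rho_{2l+1}\bigl((1+u+v)^k\Sq(g)\bigr).
\]
The right-hand side is the coefficient of $t^j$ in $(1+t)^{2k}(1+t)^{2l+1-j}$, so
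\[
\varepsilon=\binom{d-j-k}{j}.
\]
But $(1+t)^k\equiv1+t^j\pmod{t^{j+1}}$, so the two binomial coefficients differ modulo $2$. This is a contradiction.
\end{proof}

It remains to see that the chains of Section~\ref{sec:chains} are maximal.

\begin{lemma}\label{lem:endfibered}
If $l$ is not a power of $2$, then $\sigma_l$ has no closed lift.
\end{lemma}
\begin{proof}
Let $q=q(l)$, so that $l\ge3q$, and suppose that $\theta$ is a closed lift. By \eqref{eq:fibered}, we have $v^q\theta=\rho_{2l+1}$. Choose a homogeneous $\lambda$ with $\bar\lambda=t^{2l-3q}$. Then $v^q\lambda\theta=\rho_{3q+1}$. The form $u^l\theta$ also has degree $3q+1$, and it is annihilated by $v$. Hence
\[
G=u^l+\varepsilon v^q\lambda\in\Ann\theta\qquad\text{for some }\varepsilon\in\bbF_2.
\]
By \eqref{eq:squl}, we have $\Sq(G)+(1+u)^lG=v^qh$ for an element $h\in H$ with
\begin{align*}
\bar h&=(t^2+t^4)^{l-q}+\varepsilon t^{2l-3q}\bigl((1+t)^{2l-q}+(1+t)^{2l}\bigr)\\
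&=t^{2l-2q}(1+t)^{2l-2q}\bigl(1+\varepsilon(1+t)^q\bigr).
\end{align*}
Since $\theta$ is closed, $h$ lies in $\Ann(v^q\theta)=\langle v,u^l\rangle$, so $t^{2l}$ divides $\bar h$. But the lowest term of $\bar h$ is $t^{2l-2q}$ if $\varepsilon=0$, and $t^{2l-q}$ if $\varepsilon=1$.
\end{proof}

\begin{lemma}\label{lem:endtau}
The form $\tau_M$ has no closed lift.
\end{lemma}
\begin{proof}
Let $\theta$ be a lift; it has degree $2M+1$. We exhibit an element $X\in\Ann\theta$ with $\theta(\Sq^MX)=1$. For $M=1$ take $X=u$: we have $u\theta=0$ because $H^1=0$, and $\theta(\Sq^1u)=\theta(v)=1$.

Let $M\ge2$, and put $c_i=\theta(\Tr(a^ib^{2M+1-i}))$. For $1\le i\le2M-1$, Lemma~\ref{lem:tau} gives
\[
c_i+c_{i+1}=\theta\bigl(v\Tr(a^{i-1}b^{2M-1-i})\bigr)=\tau_M\bigl(\Tr(a^{i-1}b^{2M-1-i})\bigr)=
\begin{cases}1&\text{if }i=M,\\0&\text{otherwise.}\end{cases}
\]
Interchanging $a$ and $b$ commutes with $\Tr$ and $\Sq$, fixes $v$ and $\tau_M$, and interchanges $c_M$ and $c_{M+1}$. So we may assume that $c_M=0$ and $c_{M+1}=\dots=c_{2M}=1$.

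Take $X=\Tr(a^Mb)\in K_M$. Then $vX\theta=X\tau_M=0$, so $X\theta$ is either $0$ or $\rho_M$. It is not $\rho_M$, since its value on $u^{M/2}=a^M+(ab)^{M/2}+b^M$ is
\[
c_{2M}+c_{3M/2}+c_M=0.
\]
Thus $X\in\Ann\theta$. Finally, $\theta(\Sq^MX)=\theta(\Tr(a^{2M}b))=c_{2M}=1$.
\end{proof}

\section{Classification of the closed ideals}\label{sec:classification}

For $l\ge1$, define
\[
(\eta_l,N_l)=\begin{cases}(\tau_{4l},\,2l-1)&\text{if $l$ is a power of $2$,}\\(\sigma_l,\,q(l)-1)&\text{otherwise.}\end{cases}
\]
In both cases, we have shown that $\eta_l$ is closed, that it has no closed lift, and that $v^{N_l}\eta_l=\rho_{2l+1}$. Note that $N_l<2l$.

\begin{theorem}\label{thm:forms}
The nonzero closed forms are $\tau_1$, $\tau_2$, and the forms $v^r\eta_l$ with $l\ge1$ and $0\le r\le N_l$.
\end{theorem}
\begin{proof}
These forms are closed by Lemmas~\ref{lem:wu} and~\ref{lem:tau}. Conversely, let $\theta\ne0$ be closed, and let $k\ge0$ be maximal with $v^k\theta\ne0$. Then $v^k\theta$ is closed and annihilated by $v$. By Lemma~\ref{lem:bottom}, it equals $\rho_0=\tau_1$, or $\rho_2=\tau_2$, or $\rho_{2l+1}$ for some $l\ge1$. In the first two cases, $k=0$ by Lemma~\ref{lem:endtau}.

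In the last case, put $N=N_l$. Induction on $r$ shows that
\[
v^{k-r}\theta=v^{N-r}\eta_l\qquad\text{for }0\le r\le\min(k,N).
\]
Indeed, for $r=0$ both sides are $\rho_{2l+1}$. For $r\ge1$ they are closed lifts of the same form, and Lemma~\ref{lem:unique} applies because $r\le N<2l$. If $k>N$, then $v^{k-N-1}\theta$ would be a closed lift of $\eta_l$. So $k\le N$ and $\theta=v^{N-k}\eta_l$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:PD}]
By \eqref{eq:fibered}, Lemma~\ref{lem:tau} and Proposition~\ref{pro:chain}, the annihilators of the forms in Theorem~\ref{thm:forms} are the ideals $K_M$, the fibered ideals with $l$ not a power of $2$, and the ideals $I(n,q,i)$ with $1\le i\le q$. The last group splits as follows.
\begin{itemize}
\item For $n=0$ we get $\langle v^i,u^q\rangle$. These are the remaining fibered ideals.
\item For $n\ge1$ and $i=q=1$ we get the twisted ideals $\langle x_{n+1},y_{n+1}\rangle$.
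\item For $n\ge1$ and $i<q$ we get the mixed ideals with $i\ge1$, where $q=2^{m-1}$.
\item For $n\ge1$ and $i=q\ge2$ we get $I(n+1,q/2,0)$ by \eqref{eq:turn}. These are the mixed ideals with $i=0$.
\end{itemize}
This proves Theorem~\ref{thm:PD}. Every parameter ideal is the annihilator of a form, and the $K_M$ are the only ideals in this list that are not parameter ideals. So we also obtain the list in Theorem~\ref{thm:main}.

Since $H$ has Krull dimension $2$, the parameters of a parameter ideal are minimal generators, and their degrees depend only on the ideal. For a fibered ideal $\langle v^i,u^l\rangle$ with $q=q(l)$, and for $I(n,q,i)$ with $n\ge1$, the degrees are
\[
(3i,\;2l)\qquad\text{and}\qquad\bigl(3i+4q(2^n-1),\;2q(2^{n+1}-1)\bigr),
\]
respectively, where $1\le i\le q$. In both cases the second entry is an odd multiple of $2q$, while the first is not divisible by $2q$. So the unordered pair determines the order of the entries, and it determines $q$. The first entry is at most $3q$ in the fibered case and exceeds $4q$ in the other, so the case is determined as well. Now the second entry gives $l$ or $n$, and the first gives $i$. Thus the degrees determine the ideal and the family to which it belongs.
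\end{proof}

We close with the two consequences mentioned in the introduction. The first concerns the Dickson algebra $D=H^*(B\SO(3);\bbF_2)=\bbF_2[u,v]\subset H$.

\begin{corollary}[\cite{RSY}]
The closed parameter ideals of $D$ are the ideals of $D$ generated by the pairs listed in Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
All these pairs lie in $D$. Since $H=D\oplus Dw$, we have $HJ\cap D=J$ for every ideal $J\subset D$. Hence $J$ is closed if and only if $HJ$ is closed, and $J$ has finite codimension if and only if $HJ$ does. Now apply Theorem~\ref{thm:main} to $HJ$.
\end{proof}

\begin{corollary}[\cite{RS}]
The closed $C_3$-invariant parameter ideals of $R$ are the ideals $Ra^M+Rb^M$ and the extensions $RI$ of the ideals $I$ in Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
These ideals have the stated properties, and their intersections with $H$ are $K_M$ and $\Tr(RI)=I$, respectively. Any invariant parameter ideal $J\subset R$ is a complete intersection, so it is the annihilator of a unique form $\theta$ on $R$. By uniqueness, $\theta$ is invariant, so $\theta=\theta\circ\Tr$. As in Lemma~\ref{lem:tau}, it follows that $J\cap H=\Ann(\theta|_H)$, and this ideal determines $\theta$ and hence $J$. If $J$ is closed, then $J\cap H$ is one of the ideals of Theorem~\ref{thm:PD}.
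\end{proof}

\end{document}
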